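\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The clique decomposition threshold of\\ dense balanced multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact $K_s$-decompositions of $r$-partite graphs with parts of size $n$. For every sufficiently large $s$ and every $r\ge s$, we prove that each large $K_s$-divisible, $s$-admissible graph of this kind with partite minimum degree at least $(1-1/(s-1)^2)n$ has a $K_s$-decomposition. When $r=s+2$, the degree bound cannot be lowered even by one. The same bound gives a fractional $K_s$-decomposition for every $n$. For all $r>s\ge3$, we also prove that the thresholds for exact and fractional $K_s$-decompositions are equal. This answers a question of Feng, Liu and Yu.
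\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. For a vertex $v$ and a vertex set $U$ of a graph $G$, we write $d(v)$ for the degree of $v$, $d(v,U)$ for its number of neighbours in $U$, and $G[U]$ for the subgraph induced by $U$. The graph $G-H$ is obtained from $G$ by deleting the edges of $H$. We put $[r]=\{1,\dots,r\}$, and $\|\cdot\|$ denotes the maximum norm.

A \emph{$K_s$-decomposition} of $G$ is a partition of $E(G)$ into copies of $K_s$. A \emph{fractional $K_s$-decomposition} gives nonnegative weights to the copies of $K_s$ so that every edge receives total weight $1$. A graph with a $K_s$-decomposition is \emph{$K_s$-divisible}, meaning that $s-1$ divides every degree and $\binom s2$ divides the number of edges. Wilson \cite{Wilson75} proved that divisibility is sufficient for large complete graphs.

Much recent work asks how large a minimum degree makes divisibility sufficient. For triangles, Nash-Williams \cite{NW} conjectured that three quarters of the order is enough in large graphs, and Delcourt and Postle \cite{DP} have now proved this. For $s\ge4$ the threshold is unknown. Glock, K\"uhn, Lo, Montgomery and Osthus \cite{GKLMO}, building on \cite{BKLO}, showed that it equals the fractional threshold. The latter is at most $1-\frac1{100s}$ by a theorem of Montgomery \cite{Mont19}. Yuster \cite{Yuster} showed that it is at least $1-\frac1{s+1}$, and Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP} disproved the conjecture that equality holds for $s\ge4$.

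Our subject is the multipartite version of this problem. An $r$-partite graph $G$ with parts $V_1,\dots,V_r$ is \emph{balanced} if all parts have the same size, which we denote by $n$. Its \emph{partite minimum degree} $\hat\delta(G)$ is the least value of $d(v,V_j)$ over all $j\in[r]$ and $v\notin V_j$. Let $e_{ij}$ be the number of edges between $V_i$ and $V_j$, let $d_i=\sum_{j\ne i}e_{ij}$, and for distinct $a,b\in[r]$ define
\begin{equation}\label{eq:tau}
\tau_{ab}(G)=e_{ab}-\frac{d_a+d_b}{s-1}+\frac{|E(G)|}{\binom s2}.
\end{equation}
Following Feng, Liu and Yu \cite{FLY}, we call $G$ \emph{$s$-admissible} if $d(v,V_j)\le d(v)/(s-1)$ for all $v$ and $j$, and if in the case $r=s+1$ all the numbers $\tau_{ab}(G)$ vanish. They showed that this is necessary for a fractional $K_s$-decomposition. When $r=s$, it says that each vertex has equally many neighbours in all other parts. When $r>s$ and $\hat\delta(G)\ge\frac{s}{s+1}n$, the inequalities hold automatically.

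The case $r=s$ includes the completion of partial mutually orthogonal Latin squares. Here Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} proved that the fractional threshold is also a threshold for exact decompositions, and Montgomery \cite{Mont17} bounded it by $1-1/(10^6s^3)$. For $r=s=3$ there are much better bounds \cite{BD,YF,ABLP,HC}; for example, He and Cheng \cite{HC} obtained $4/5$. Both \cite{BD} and \cite{Mont17} raised the case $r>s$, on which the following is known.

\begin{Theorem}\label{thm:FLY}\emph{\cite{FLY}}
Let $r>s\ge3$, and let $G$ be an $s$-admissible balanced $r$-partite graph with $\hat\delta(G)\ge(1-c)n$. Then $G$ has a fractional $K_s$-decomposition in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $r\ge s+2$ and $c\le1/((s-2)(s+1)(s-1)^4)$;
\item[\textup{(ii)}] $r=s+1$ and $c\le1/(3s^3(s-2)^2)$.
\end{enumerate}
\end{Theorem}

Feng, Liu and Yu \cite[Section 7]{FLY} asked whether fractional decompositions can be turned into exact ones when $r>s$. The best possible value of $c$ also remained open. We answer the first question for all $s$ and the second for all large $s$. Our main result is the following.

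\begin{Theorem}\label{thm:main}
There is an absolute constant $s_0$ such that for every $s\ge s_0$ there is an $N_0$ with the following property. Let $r\ge s$, and let $G$ be a $K_s$-divisible, $s$-admissible balanced $r$-partite graph on $rn\ge N_0$ vertices. If
\begin{equation}\label{eq:main}
\hat\delta(G)\ge\Big(1-\frac1{(s-1)^2}\Big)n,
\end{equation}
then $G$ has a $K_s$-decomposition.
\end{Theorem}

There is no error term in \eqref{eq:main}, and the bound is exact.

\begin{Proposition}\label{prop:sharp}
Let $s\ge3$. For infinitely many $n$ there is a $K_s$-divisible, $s$-admissible balanced $(s+2)$-partite graph $G$ with $\hat\delta(G)=(1-1/(s-1)^2)n-1$ that has no fractional $K_s$-decomposition.
\end{Proposition}

As far as we know, no minimum degree threshold for $K_s$-decompositions with $s\ge4$ had been determined before, for ordinary or for multipartite graphs. For $s=3$ the constant in \eqref{eq:main} is $3/4$, the constant of Nash-Williams. Our proof of Theorem \ref{thm:main} does not cover small $s$, and we have not computed $s_0$.

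The fractional version needs no assumption on $n$. For large $s$ it replaces the constant of order $s^{-6}$ in Theorem \ref{thm:FLY}(i) by the optimal one.

\begin{Theorem}\label{thm:frac}
Let $r\ge s\ge s_0$. Every $s$-admissible balanced $r$-partite graph satisfying \eqref{eq:main} has a fractional $K_s$-decomposition.
\end{Theorem}

In the extremal case $r=s+2$ we can also say exactly which graphs slightly below the threshold are decomposable.

\begin{Theorem}\label{thm:char}
Let $s\ge s_0$, and let $G$ be a balanced $(s+2)$-partite graph with $\hat\delta(G)\ge(1-\frac{11}{10s^2})n$, where $n$ is sufficiently large in terms of $s$. Then $G$ has a $K_s$-decomposition if and only if $G$ is $K_s$-divisible and $\tau_{ab}(G)\ge0$ for all $a<b$.
\end{Theorem}

Our last theorem holds for every $s\ge3$. Let $\delta^*_{r,s}$ be the infimum of those $\delta$ such that, for all large $n$, every $s$-admissible balanced $r$-partite graph with $\hat\delta(G)\ge\delta n$ has a fractional $K_s$-decomposition. Define $\delta_{r,s}$ in the same way for $K_s$-decompositions of graphs that are also $K_s$-divisible.

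\begin{Theorem}\label{thm:equal}
For all $r>s\ge3$ we have $\delta_{r,s}=\delta^*_{r,s}$.
\end{Theorem}

In particular, the conclusions of Theorem \ref{thm:FLY} become exact decompositions for large $K_s$-divisible graphs whenever the inequality for $c$ is strict. Together, our results give
\[
\max_{r\ge s}\delta_{r,s}=\delta_{s+2,s}=1-\frac1{(s-1)^2}\qquad\text{for all }s\ge s_0.
\]

The proof in \cite{FLY} solves a linear system, so the weight of a clique is a sum over its edges. We instead distribute the edges among the $s$-sets of parts, and then weight each clique by a product over its edges. The factors come from Brouwer's theorem and are controlled by a coupling argument due to Dobrushin \cite{Dob}. Scaling methods have also been applied to fractional decompositions of random hypergraphs by Tran \cite{Tran}.

The passage to exact decompositions follows the iterative absorption method of \cite{BKLO,BKLOT,GKLMO}, in the form presented in \cite{Minimalist}. The new point is that we work with a prescribed family of $s$-sets of parts. This is needed at the threshold, where one such set may be unusable. Delcourt and Postle \cite{DP} meet a similar restriction in their extremal analysis for triangles and treat it by refined absorption.

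Section \ref{sec:nec} discusses necessary conditions and proves Proposition \ref{prop:sharp}. Section \ref{sec:red} reduces fractional decompositions to a small linear system, using a lemma on marginals that is proved in Section \ref{sec:marg}. Section \ref{sec:frac} proves Theorem \ref{thm:frac}. Section \ref{sec:exact} develops the absorption argument and proves Theorem \ref{thm:equal}. Theorems \ref{thm:main} and \ref{thm:char} are proved in Section \ref{sec:main}, and Section \ref{sec:conc} contains some final remarks.

\section{Necessary conditions and extremal graphs}\label{sec:nec}

From now on $c_s=1/(s-1)^2$. The \emph{type} of a copy of $K_s$ in an $r$-partite graph is the $s$-set $B\subseteq[r]$ of parts that it meets. The \emph{profile} of $G$ is the vector $\be(G)=(e_{ij})_{i<j}$. For balanced $G$ we put $\bp(G)=(p_{ij})=\be(G)/n^2$. Let $\bb_B$ be the profile of one clique of type $B$. Note that $\tau_{ab}$ is a linear function of the profile.

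\begin{Lemma}\label{lem:profile}
Let $r\ge s\ge3$, and let $G$ be an $r$-partite graph.
\begin{enumerate}
\item[$(1)$] In a fractional $K_s$-decomposition of $G$, the cliques that miss both $V_a$ and $V_b$ have total weight $\tau_{ab}(G)$.
\item[$(2)$] If $r=s+2$, then the vectors $\bb_B$ form a basis, and $\be(G)=\sum_{a<b}\tau_{ab}(G)\,\bb_{[r]\setminus\{a,b\}}$.
\item[$(3)$] If $r>s$ and $G$ is $K_s$-divisible and $s$-admissible, then $\be(G)$ is an integer combination of the vectors $\bb_B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a clique of type $B$, the value of $\tau_{ab}$ is $1_{a,b\in B}-1_{a\in B}-1_{b\in B}+1=1_{a,b\notin B}$. This gives (1). When $r=s+2$ there are as many types as pairs, and the $\tau_{ab}$ are dual to the $\bb_B$. This gives (2).

For $r=s+1$, \cite[Lemma 2.1]{FLY} shows that admissibility implies
\begin{equation}\label{eq:s+1}
\be(G)=\sum_{\ell=1}^{s+1}\Big(\frac{|E(G)|}{\binom s2}-\frac{d_\ell}{s-1}\Big)\bb_{[r]\setminus\{\ell\}},
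\end{equation}
and divisibility makes the coefficients integers. For $r\ge s+2$, part (3) is a case of a theorem of Graver and Jurkat \cite{GJ}, which can be seen as follows. Take any integer vector whose sums $d_i$ are divisible by $s-1$ and whose total is divisible by $\binom s2$. If $r=s+2$, apply (2). If $r>s+2$, note that the $(s-1)$-subsets of $[r-1]$ generate all integer vectors on $[r-1]$ with sum divisible by $s-1$. We may therefore subtract an integer combination of the $\bb_B$ to make every $e_{ir}$ zero, and use induction on $r$.
\end{proof}

The formula in (2) is the one behind the edge gadgets of \cite{BKLMO}. We need to know when its coefficients are nonnegative.

\begin{Lemma}\label{lem:box}
Let $r=s+2$ and $c>0$, and suppose that $x_{ij}=1-p_{ij}$ lies in $[0,c]$ for all $i<j$. Then
\[
\tau_{ab}(\bp)\ge\frac{2(s-1)}{s}\,(c_s-c).
\]
Equality holds if and only if $x_{ij}=0$ when $|\{i,j\}\cap\{a,b\}|=1$ and $x_{ij}=c$ otherwise.
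\end{Lemma}

\begin{proof}
Collecting terms in \eqref{eq:tau} gives
\[
\tau_{ab}(\bp)=\frac2{s(s-1)}-\frac{s-2}{s}\,x_{ab}+\frac{s-2}{s(s-1)}\sum_{|\{i,j\}\cap\{a,b\}|=1}x_{ij}-\frac2{s(s-1)}\sum_{\{i,j\}\cap\{a,b\}=\emptyset}x_{ij}.
\]
The negative coefficients sum to $-\frac{s-2}s-1=-\frac{2(s-1)}s$, and both claims follow.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:sharp}]
Choose $D>1$ with $D\equiv0\pmod{s-1}$ and $D\equiv1\pmod s$, and let $n=(s-1)^2(D-1)$. Start with the complete $(s+2)$-partite graph with parts of size $n$. Delete a $D$-regular bipartite graph between $V_1$ and $V_2$, and between $V_i$ and $V_j$ for all $3\le i<j$.

The resulting graph $G$ has $\hat\delta(G)=n-D=(1-c_s)n-1$. Its degrees are $(s+1)n-D$ and $(s+1)n-(s-1)D$. These are multiples of $s-1$ and are at least $(s-1)n$. Also $s(s-1)$ divides $n$, which divides $|E(G)|$. Thus $G$ is $K_s$-divisible and $s$-admissible. The equality case of Lemma \ref{lem:box}, with $c=D/n>c_s$, gives $\tau_{12}(G)<0$. By Lemma \ref{lem:profile}(1), $G$ has no fractional $K_s$-decomposition.
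\end{proof}

\section{Problem reduction}\label{sec:red}

In Sections \ref{sec:red}--\ref{sec:frac} we assume that $s$ is larger than a suitable absolute constant. Implicit constants do not depend on $r$, $s$ or $n$.

The following lemma will decompose the share of $G$ that is assigned to one type. Its proof is given in Section \ref{sec:marg}.

\begin{Lemma}\label{lem:marg}
Let $V_1,\dots,V_s$ be disjoint finite sets, and let $\pi$ be a positive function with sum $1$ on each $V_i$. Let $\rho(u,v)=\rho(v,u)$ be defined for $u,v$ in different sets, and suppose that
\[
0\le\rho(u,v)\le1+s^{-7/4}\qquad\text{and}\qquad\sum_{v\in V_j}\pi(v)\rho(u,v)=1\quad(u\notin V_j).
\]
Then there is a random element $(x_1,\dots,x_s)$ of $V_1\times\dots\times V_s$ such that $\Pr(x_i=u,\,x_j=v)=\pi(u)\pi(v)\rho(u,v)$ for all $i\ne j$, $u\in V_i$ and $v\in V_j$.
\end{Lemma}

We now show that it suffices to decide how much weight each type receives, in total and at each vertex. In the next lemma, $t_Bn^2$ will be the total weight of type $B$, and $(t_B+z_B(u))n$ its weight at $u$.

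\begin{Lemma}\label{lem:reduce}
Fix $K\ge1$, let $s$ be large in terms of $K$, and let $r\ge s$. Let $G$ be a balanced $r$-partite graph with $\hat\delta(G)\ge(1-2/s^2)n$. Suppose that there are numbers $t_B\ge0$ for all types $B$, and numbers $z_B(u)$ for $u\in\bigcup_{i\in B}V_i$, such that for all $i\ne j$ and $u\in V_i$:
\begin{enumerate}
\item[$(1)$] $\sum_{B\ni i,j}t_B=p_{ij}$;
\item[$(2)$] $\sum_{B\ni i,j}z_B(u)=d(u,V_j)/n-p_{ij}$, and $\sum_{v\in V_i}z_B(v)=0$ for each $B\ni i$;
\item[$(3)$] $|z_B(u)|\le Kt_B/s$ for each $B\ni i$.
\end{enumerate}
Then $G$ has a fractional $K_s$-decomposition.
\end{Lemma}

\begin{proof}
Implicit constants may depend on $K$. Discard the types with $t_B=0$, and put $f_B=1+z_B/t_B$. Then $f_B=1+O(1/s)$, and $f_B$ has average $1$ on each part in $B$.

Fix $i\ne j$, and let $1_G$ be the indicator function of $E(G)$ on $V_i\times V_j$. For a function $w$ on $V_i\times V_j$, let $Mw$ be the function on $V_i\cup V_j$ given by the row and column averages of $w$. It lies in the space $\Xi$ of functions $\xi$ that have the same average $\bar\xi$ on $V_i$ and on $V_j$. Define
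\[
T_0\xi(u,v)=1_G(u,v)\big(\xi(u)+\xi(v)-\bar\xi\,\big).
\]
Without the factor $1_G$, the row and column averages would be exactly $\xi$. Hence $\|\xi-MT_0\xi\|\le6s^{-2}\|\xi\|\le\|\xi\|/2$, and $MT_0$ is invertible on $\Xi$. The linear map $T=T_0(MT_0)^{-1}$ satisfies $MT\xi=\xi$ and $\|T\xi\|\le6\|\xi\|$, and $T\xi$ vanishes on non-edges.

For $u\in V_i$ and $v\in V_j$, conditions (1)--(3) give
\[
W(u,v):=\sum_{B\ni i,j}t_Bf_B(u)f_B(v)=\frac{d(u,V_j)}n+\frac{d(v,V_i)}n-p_{ij}+\sum_{B\ni i,j}\frac{z_B(u)z_B(v)}{t_B}=1+O(s^{-2}).
\]
For $B\ni i,j$ define
\[
w_B^0(u,v)=\frac{1_G(u,v)f_B(u)f_B(v)}{W(u,v)},\qquad\xi_B=f_B-Mw_B^0\in\Xi,\qquad w_B=w_B^0+T\xi_B.
\]
Since $f_B$ has average $1$ and each vertex misses at most $2n/s^2$ vertices of the other part, $\|\xi_B\|=O(s^{-2})$. Also $\sum_Bt_Bw_B^0=1_G$, and $\sum_Bt_Bf_B=M1_G$ by (1) and (2). Thus $\sum_Bt_B\xi_B=0$. It follows that
\begin{equation}\label{eq:wB}
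\sum_{B\ni i,j}t_Bw_B=1_G,\qquad Mw_B=f_B,\qquad w_B(u,v)=1_G(u,v)f_B(u)f_B(v)\big(1+O(s^{-2})\big).
\end{equation}

Do this for every pair $i,j$. For each $B$, apply Lemma \ref{lem:marg} to the parts in $B$, with $\pi=f_B/n$ and $\rho(u,v)=w_B(u,v)/(f_B(u)f_B(v))$. Its hypotheses follow from \eqref{eq:wB}. We obtain a random transversal of these parts that contains each pair $uv$ with probability $w_B(u,v)/n^2$. In particular, it is always a clique of $G$. Give each clique of type $B$ a weight equal to $t_Bn^2$ times its probability. By the first identity in \eqref{eq:wB}, every edge receives total weight $1$.
\end{proof}

\section{Distributions with prescribed pair marginals}\label{sec:marg}

\begin{proof}[\bf Proof of Lemma \ref{lem:marg}]
Put $\alpha=s^{-7/4}$, $\theta=s^{-5/4}$ and $\kappa=s\alpha=s^{-3/4}$. Let $\mathcal D$ be the set of pairs $(g,h)$, where $h$ is a function on $\bigcup_iV_i$ and $g$ is a symmetric function on pairs from different sets, such that
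\[
\tfrac12\le h\le2,\qquad\tfrac12\le g\le1+\theta,\qquad\sum_{v\in V_j}\pi(v)|g(u,v)-1|\le\alpha\quad(u\notin V_j).
\]
This set is nonempty, compact and convex. We shall define a continuous map from $\mathcal D$ to itself whose fixed points give the required distribution.

Fix $(g,h)\in\mathcal D$ and put $F=\rho g$. On each $V_j$, the function $\rho(u,\cdot)$ has mean $1$ and is at most $1+\alpha$, so $|\rho(u,\cdot)-1|$ has mean at most $2\alpha$. Consequently
\begin{equation}\label{eq:F}
0\le F\le1+3\theta\qquad\text{and}\qquad\sum_{v\in V_j}\pi(v)|F(u,v)-1|\le4\alpha\quad(u\notin V_j).
\end{equation}
A product of at most $s$ numbers from $[0,1+3\theta]$ is at most $2$. By telescoping, two such products satisfy
\begin{equation}\label{eq:tele}
\Big|\prod_ka_k-\prod_kb_k\Big|\le2\sum_k|a_k-b_k|.
\end{equation}

For $I\subseteq[s]$, let $\mu_I$ be the probability distribution on $\prod_{k\in I}V_k$ proportional to
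\[
\prod_{k\in I}\pi(x_k)h(x_k)\prod_{k<l,\ k,l\in I}F(x_k,x_l).
\]
For any vertices $y_l$ from distinct sets other than $V_k$, \eqref{eq:F} and \eqref{eq:tele} give
\begin{equation}\label{eq:norm}
\sum_{w\in V_k}\pi(w)h(w)\prod_lF(w,y_l)\ge\tfrac12(1-8\kappa)\ge\tfrac14.
\end{equation}
So $\mu_I$ is well defined, by induction on $|I|$. Moreover, given all other coordinates, $x_k=w$ has probability at most $16\pi(w)$. Hence, for $k\ne l$,
\begin{equation}\label{eq:sites}
\mu_I(x_k=w)\le16\pi(w),\qquad\mu_I(x_k=w,\ x_l=w')\le256\pi(w)\pi(w').
\end{equation}
For $u\notin\bigcup_{k\in I}V_k$, put $A_u(x)=\prod_{k\in I}F(u,x_k)\le2$. By \eqref{eq:F}, \eqref{eq:tele} and \eqref{eq:sites},
\begin{equation}\label{eq:A}
\E_{\mu_I}|A_u-1|=O(\kappa).
\end{equation}
For $u\in V_i$ and $v\in V_j$, write $\nu=\mu_{[s]\setminus\{i,j\}}$ and define
\[
h'(u)=\frac1{\E_{\mu_{[s]\setminus\{i\}}}A_u},\qquad C(u,v)=\frac{\E_\nu(A_uA_v)}{\E_\nu A_u\cdot\E_\nu A_v},\qquad g'(u,v)=\frac1{C(u,v)}.
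\]
By \eqref{eq:A}, all three quantities are $1+O(\kappa)$, and they depend continuously on $(g,h)$. To prove that $(g',h')\in\mathcal D$, two bounds remain.

\medskip\noindent\emph{The upper bound on $g'$.}
Write $a_+$ and $a_-$ for the positive and negative parts of $a$. We have
\[
(A_u-1)_+\le2\sum_k(F(u,x_k)-1)_+\qquad\text{and}\qquad(A_v-1)_-\le\sum_l(F(v,x_l)-1)_-.
\]
Multiply these inequalities and take expectations under $\nu$. By \eqref{eq:F} and \eqref{eq:sites}, each term with $k\ne l$ contributes $O(\alpha^2)$, and each term with $k=l$ contributes $O(\theta\alpha)$. The same holds with $u$ and $v$ interchanged. Therefore $\E_\nu\big((A_u-1)(A_v-1)\big)\ge-O(\kappa^2+\theta\kappa)$. Together with \eqref{eq:A}, this gives $C(u,v)\ge1-O(\kappa^2+\theta\kappa)$. Since $\kappa^2+\theta\kappa=o(\theta)$, we conclude that $g'\le1+\theta$.

\medskip\noindent\emph{The row averages of $|g'-1|$.}
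Fix $u\in V_i$ and $j\ne i$, and let $\nu^u$ be the distribution proportional to $A_u\nu$. Then
\begin{equation}\label{eq:tilt}
C(u,v)-1=\frac{\E_{\nu^u}A_v-\E_\nu A_v}{\E_\nu A_v}.
\end{equation}
Choose a coupling $(X,Y)$ of $\nu$ and $\nu^u$ that minimises $H=\E\,d(X,Y)$, where $d$ is the Hamming distance.

Fix $k$, and consider the conditional distributions of the $k$th coordinate under $\nu$ and $\nu^u$, given the other coordinates of $X$ and $Y$ respectively. They are proportional to
\[
\pi(w)h(w)\prod_{l\ne k}F(w,X_l)\qquad\text{and}\qquad\pi(w)h(w)F(w,u)\prod_{l\ne k}F(w,Y_l).
\]
By \eqref{eq:F}, \eqref{eq:tele} and \eqref{eq:norm}, their total variation distance is $O(\alpha)(1+d(X,Y))$. Resampling $(X_k,Y_k)$ from a maximal coupling of these two distributions produces another coupling of $\nu$ and $\nu^u$. By minimality, $\Pr(X_k\ne Y_k)\le O(\alpha)(1+H)$. Summing over $k$ gives $H\le O(\kappa)(1+H)$, so $H=O(\kappa)$.

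This coupling does not depend on $v$. By \eqref{eq:F} and \eqref{eq:tele},
\[
\sum_{v\in V_j}\pi(v)|A_v(X)-A_v(Y)|\le16\alpha\,d(X,Y).
\]
Taking expectations and using \eqref{eq:tilt}, we get $\sum_{v\in V_j}\pi(v)|g'(u,v)-1|=O(\alpha\kappa)$, which is at most $\alpha$.

\medskip\noindent\emph{The fixed point.}
By Brouwer's theorem we may assume that $(g',h')=(g,h)$. Consider $\mu_{[s]}$. Its marginal on $V_i$ is proportional to $\pi(u)h(u)\E_{\mu_{[s]\setminus\{i\}}}A_u=\pi(u)$, so it equals $\pi$. Its marginal $Q$ on $V_i\times V_j$ is proportional to
\[
\pi(u)\pi(v)h(u)h(v)\rho(u,v)g(u,v)\,\E_\nu(A_uA_v).
\]
Put $P(u,v)=\pi(u)\pi(v)\rho(u,v)$. Since $g=1/C$, we have $Q(u,v)=P(u,v)a(u)b(v)$ for some positive functions $a$ and $b$. The distributions $P$ and $Q$ have the same two marginals. Summing over their common support,
\[
\sum(Q-P)\log(Q/P)=\sum_{u,v}\big(Q(u,v)-P(u,v)\big)\big(\log a(u)+\log b(v)\big)=0.
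\]
Every term on the left is nonnegative and vanishes only where $Q=P$. Thus $Q=P$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:frac}}\label{sec:frac}

We apply Lemma \ref{lem:reduce}. For $u\in V_i$ and $j\ne i$, put
\[
\gamma_j(u)=\frac{d(u,V_j)}n-p_{ij},\qquad Z(u)=\frac1{s-1}\sum_{j\ne i}\gamma_j(u),\qquad y_j(u)=Z(u)-\gamma_j(u).
\]
For the graphs below with $r\le s+2$, these numbers are $O(s^{-2})$. They have sum $0$ over $u\in V_i$. We always define $z_B(u)$ by a linear formula in the $\gamma_j(u)$ that is the same for all $u\in V_i$. The second half of condition (2) of Lemma \ref{lem:reduce} is then automatic.

We start with $r=s+2$. Here the total weights are forced, and some of them may be zero. The next lemma shows that the types of large weight suffice for the corrections at the vertices.

\begin{Lemma}\label{lem:s+2}
Let $G$ be a balanced $(s+2)$-partite graph with $\hat\delta(G)\ge(1-\frac6{5s^2})n$. For $B=[r]\setminus\{a,b\}$, put $t_B=\tau_{ab}(G)/n^2$.
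\begin{enumerate}
\item[$(1)$] There is a set $S\subseteq[r]$ with $|S|\ge r/2$ such that $t_B\ge1/(6s^2)$ whenever $B\not\supseteq S$.
\item[$(2)$] There are numbers $z_B(u)$ that satisfy condition $(2)$ of Lemma \ref{lem:reduce} and $|z_B(u)|\le O(1/s)\max\{t_B,0\}$.
\item[$(3)$] If all $\tau_{ab}(G)$ are nonnegative, then $G$ has a fractional $K_s$-decomposition.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $c=6/(5s^2)$ and $x_{ij}=1-p_{ij}\in[0,c]$. Let $\bar x_a$ be the average of $x_{aj}$ over $j\ne a$, and let $\bar x$ be the average of the $\bar x_a$. By \eqref{eq:tau},
\[
t_{[r]\setminus\{a,b\}}=\frac2{s^2}-x_{ab}+\bar x_a+\bar x_b-\bar x+O(s^{-3}).
\]
Put $S=\{b:\bar x_b\ge\bar x-c/2\}$. If $\bar x\le c/2$, then $S=[r]$. Otherwise each $b\notin S$ satisfies $c-\bar x_b>2(c-\bar x)$, and Markov's inequality gives $|S|\ge r/2$. For $b\in S$, the displayed expression is at least $2/s^2-3c/2-O(s^{-3})\ge1/(6s^2)$. This proves (1).

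Fix $u\in V_i$. The types containing $i$ correspond to the pairs $\{a,b\}\subseteq[r]\setminus\{i\}$ that they omit, so we regard $z$ as a signed edge weighting of the complete graph on $[r]\setminus\{i\}$. For $j\ne i$, let $z^{(j)}$ be the average, over all pairs $\{a,b\}\subseteq S\setminus\{i,j\}$, of the weighting that gives $\frac12$ to $ja$ and $jb$, and $-\frac12$ to $ab$. It has weighted degree $1$ at $j$ and $0$ elsewhere. Its weights are $O(1/s)$ on edges at $j$ and $O(1/s^2)$ on other edges.

Put $z=\sum_{j\ne i}y_j(u)z^{(j)}$. Then $z$ is supported on pairs meeting $S$, and all its weights are $O(s^{-3})$. By (1), this gives the bound in (2). The weighted degree of $j$ is $y_j(u)$, so the total weight is $\frac12\sum_jy_j(u)=Z(u)$. The pairs avoiding $j$ therefore have total weight $Z(u)-y_j(u)=\gamma_j(u)$. This proves (2).

Part (3) follows from (2), Lemma \ref{lem:profile}(2) and Lemma \ref{lem:reduce}.
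\end{proof}

For the other values of $r$ there is room to spare, which we shall need in Section \ref{sec:main}.

\begin{Lemma}\label{lem:other}
There is an $\eps=\eps(s)>0$ such that for $r\ge s$ and $r\ne s+2$, every $s$-admissible balanced $r$-partite graph $G$ with $\hat\delta(G)\ge(1-c_s-\eps)n$ has a fractional $K_s$-decomposition.
\end{Lemma}

\begin{proof}
We take $\eps$ small enough that $c_s+\eps\le6/(5s^2)$.

If $r=s$, then admissibility makes all $p_{ij}$ equal, and $\gamma_j(u)$ does not depend on $j$. Apply Lemma \ref{lem:reduce} with $t_{[r]}=p_{12}$ and $z_{[r]}(u)=\gamma_j(u)$.

If $r=s+1$, let $t_Bn^2$ be the coefficients in \eqref{eq:s+1}. Then $t_B=1/(s-1)+O(s^{-2})$. For $u\in V_i$ and $\ell\ne i$, put $z_{[r]\setminus\{\ell\}}(u)=y_\ell(u)$. Since $\sum_{\ell\ne i}y_\ell(u)=Z(u)$, we have $\sum_{\ell\ne i,j}y_\ell(u)=\gamma_j(u)$, and Lemma \ref{lem:reduce} applies.

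Let $r=s+3$. For a vector $\bp$ and $k\in[r]$, let $t^k_B$ be the coefficients given by Lemma \ref{lem:profile}(2) for the restriction of $\bp$ to $[r]\setminus\{k\}$, with $t^k_B=0$ if $k\in B$. Put $t^0=\frac1{s+1}\sum_kt^k$. Each pair avoids $s+1$ values of $k$, so $\bp=\sum_Bt_B^0\bb_B$.

We claim that every $\bp$ with coordinates in $[1-c_s,1]$ is a combination of all the $\bb_B$ with strictly positive coefficients. By Lemma \ref{lem:box}, all $t^k_B$ are nonnegative. Suppose that $t^0_B=0$, where $B=[r]\setminus D$. Then $t^k_B=0$ for all three $k\in D$. By the equality case of Lemma \ref{lem:box}, $p_{ij}=1$ holds exactly when one of $i,j$ is in $D$ and the other is not. As $s>3$, this determines $D$. So at most one coefficient $t^0_B$ vanishes.

If one does, write $D=\{a_1,a_2,a_3\}$ and choose distinct $a_1',a_2',a_3'\notin D$. For $I\subseteq[3]$, obtain $D_I$ from $D$ by replacing $a_i$ with $a_i'$ for $i\in I$. Then $\sum_I(-1)^{|I|}\bb_{[r]\setminus D_I}=0$, since each coordinate is affected by at most two of the three replacements. Adding a small positive multiple of this relation proves the claim.

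The vectors $\bb_B$ span the whole space. By compactness, there is a $\beta=\beta(s)>0$ such that, if $\eps$ is small enough, we can write $\bp(G)=\sum_Bt'_B\bb_B$ with all $t'_B\ge\beta$. By Lemma \ref{lem:box}, we may also assume that all $t^k_B\ge-\beta$ for $\bp=\bp(G)$. Then $t=(t^0+t')/2$ satisfies condition (1) of Lemma \ref{lem:reduce}, and
\[
t_B\ge\frac1{2(s+1)}\sum_{k\notin B}\max\{t^k_B,0\}.
\]
Let $z^k$ be given by Lemma \ref{lem:s+2}(2) for the graph with $V_k$ deleted, extended by zero to types containing $k$. Then $z=\frac1{s+1}\sum_kz^k$ satisfies conditions (2) and (3) of Lemma \ref{lem:reduce}. This settles the case $r=s+3$.

For $r>s+3$, add fractional decompositions of all subgraphs induced by $s+3$ parts, and divide by $\binom{r-2}{s+1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:frac}]
If $r\ne s+2$, apply Lemma \ref{lem:other}. If $r=s+2$, then all $\tau_{ab}(G)$ are nonnegative by Lemma \ref{lem:box}, and Lemma \ref{lem:s+2}(3) applies.
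\end{proof}

\section{From fractional to exact decompositions}\label{sec:exact}

In this section $r>s\ge3$ are arbitrary, and implicit constants may depend on $r$.

Let $\cB$ be a family of types. A \emph{$\cB$-clique} is a copy of $K_s$ with type in $\cB$. A \emph{$\cB$-packing} is a family of edge-disjoint $\cB$-cliques, and it is a \emph{$\cB$-decomposition} if it covers every edge. Let $\Lambda$ and $\Lambda_{\mathbb R}$ be the integer and real spans of $\{\bb_B:B\in\cB\}$. A graph is \emph{$\cB$-divisible} if its profile lies in $\Lambda$ and all its degrees are divisible by $s-1$. Deleting a $\cB$-clique preserves this property.

We call $\cB$ \emph{flexible} if, for each $i\in[r]$, the indicator vectors of the sets $B\setminus\{i\}$ with $i\in B\in\cB$ generate the group of all integer vectors on $[r]\setminus\{i\}$ with sum divisible by $s-1$. In that case the number $\lambda_{ij}$ of types in $\cB$ containing $i$ and $j$ is positive for all $i\ne j$. The family of all types is flexible, because $r>s$.

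\begin{Theorem}\label{thm:convert}
Let $\cB$ be flexible, let $\eps>0$ and $m_0\ge1$, and let $n$ be sufficiently large in terms of $r$, $\eps$ and $m_0$. Let $\delta\ge\frac s{s+1}$, and let $G$ be a $\cB$-divisible balanced $r$-partite graph with $\hat\delta(G)\ge(\delta+\eps)n$. Assume the following.
\begin{enumerate}
\item[$(*)$] Every balanced $r$-partite graph $H$ with parts of size $m\ge m_0$ that satisfies $\hat\delta(H)\ge\delta m$, $\be(H)\in\Lambda_{\mathbb R}$ and $\|\bp(H)-\bp(G)\|\le\eps$ has a fractional decomposition into $\cB$-cliques.
\end{enumerate}
Then $G$ has a $\cB$-decomposition.
\end{Theorem}

Until this theorem is proved, we fix $G$ as in its statement, together with constants
\[
1/n\ll1/M\ll1/m\ll\xi\ll\eta\ll\sigma\ll\mu\ll\eps,\ 1/r,
\]
where $m\ge m_0$ and $M$ are integers. Each constant is chosen small enough in terms of those to its right. Besides the standard inequalities of Chernoff, Hoeffding and Azuma, we use three known results.

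\begin{Theorem}\label{thm:erdos}\emph{\cite{Erdos}}
For fixed $k,q\ge2$ and $\gamma>0$ and large $n$, every $k$-partite $k$-uniform hypergraph with parts of size $n$ and at least $\gamma n^k$ edges contains a complete $k$-partite subhypergraph with $q$ vertices in each part.
\end{Theorem}

\begin{Theorem}\label{thm:HS}\emph{\cite{KM,LM}}
For fixed $k\ge2$ and $\gamma>0$ and large $n$, every balanced $k$-partite graph with parts of size $n$ and partite minimum degree at least $(1-1/k+\gamma)n$ has a $K_k$-factor, that is, $n$ vertex-disjoint copies of $K_k$.
\end{Theorem}

\begin{Theorem}\label{thm:EGJ}\emph{\cite[Theorem 1.2]{EGJ}}
For each $k\ge2$ there is a $\zeta>0$ such that the following holds for large $\Delta$. Let $\mathcal H$ be a $k$-uniform hypergraph with at most $\exp(\Delta^\zeta)$ edges and maximum degree at most $\Delta$, in which any two vertices lie in at most $\Delta^{1/2}$ common edges. Let $\mathcal F$ be a family of at most $\exp(\Delta^\zeta)$ sets of edges, each of size at least $\Delta^{3/2}$. Then $\mathcal H$ has a matching that contains $(1\pm\Delta^{-\zeta})|F|/\Delta$ edges of each $F\in\mathcal F$.
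\end{Theorem}

\subsection{Absorbers}

We identify a graph with the formal sum of its edges, and write $\partial\mathcal K$ for the sum of the cliques in a family $\mathcal K$. The grids in Step 3 below play the role of the switchers in \cite{GKLMO}.

\begin{Lemma}\label{lem:absorb}
Let $L\subseteq G$ be a $\cB$-divisible graph on at most $rM$ vertices, and let $X\supseteq V(L)$ contain at most $\eps n$ vertices of each part. Then $G$ has a subgraph $A$, of order bounded in terms of $r$ and $M$ and with no edge inside $X$, such that both $A$ and $A\cup L$ have $\cB$-decompositions.
\end{Lemma}

\begin{proof}
Call a vertex \emph{new} if it is outside $X$ and has not yet been used. We shall use a bounded number of vertices. Any $s+1$ vertices outside $V_j$ have at least $(s+1)\eps n$ common neighbours in $V_j$, and hence at least $\eps n$ new ones.

It suffices to find a $\cB$-packing $\cN$ in $G$ with no edge inside $X$, and a family $\cP$ of $\cB$-cliques, such that
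\begin{equation}\label{eq:absorb}
L+\partial\cN=\partial\cP.
\end{equation}
Indeed, the left side is then a simple graph, so $\cP$ decomposes it, and we can take $A=\partial\cN$.

\medskip\noindent\emph{Step 1: matching the degrees.}
Write $\be(L)=\sum_{B\in\cB}t_B\bb_B$ with integers $t_B$. By flexibility, for each $v\in V(L)\cap V_i$ there are integers $k_{v,B}$, where $i\in B\in\cB$, with
\begin{equation}\label{eq:kvB}
\sum_{B\ni i,j}k_{v,B}=d_L(v,V_j)\qquad(j\ne i).
\end{equation}
Choose a new vertex $v_i^*$ in each $V_i$, and put $k_{v_i^*,B}=t_B-\sum_{v\in V(L)\cap V_i}k_{v,B}$. Put $k_{v,B}=0$ for all other vertices. Then \eqref{eq:kvB} holds for every vertex, and $\sum_{v\in V_i}k_{v,B}=t_B$ whenever $i\in B$.

We build families $\cP_0$ and $\cN_0$ of $\cB$-cliques such that, for each $v$ and $B$, the number of cliques of type $B$ at $v$ in $\cP_0$ exceeds the number in $\cN_0$ by exactly $k_{v,B}$. First, for each $B$, take $|t_B|$ disjoint cliques of type $B$ on new vertices. Put them in $\cP_0$ if $t_B>0$ and in $\cN_0$ otherwise. For each $B$ and $i\in B$, the remaining errors now sum to zero over $V_i$. They can be removed by repeating the following operation for suitable distinct $v,v'\in V_i$. Choose a clique $Y$ on new common neighbours of $v$ and $v'$, with one vertex in each part indexed by $B\setminus\{i\}$. Add $Y\cup\{v\}$ to $\cP_0$ and $Y\cup\{v'\}$ to $\cN_0$.

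The family $\cN_0$ is a packing with no edge inside $X$. Put $D=L+\partial\cN_0-\partial\cP_0$. This is a sum of distinct edges of $G$ with signs $\pm1$. Its negative edges are neither in $\partial\cN_0$ nor inside $X$. By \eqref{eq:kvB}, every vertex has signed degree $0$ into every part.

\medskip\noindent\emph{Step 2: passing to $4$-cycles.}
Between any two parts, $D$ splits into closed trails whose edges alternate in sign. Let $z_1z_2\dots z_{2h}$ be one of them, with $z_1z_2$ positive. Here $h\ge2$, and indices are read modulo $2h$. Choose new vertices $w_1,\dots,w_{2h}$ in this order, with $w_i$ in the part of $z_{i+1}$, so that $w_i$ is adjacent to $z_i$, to $w_{i-1}$ if $i>1$, and to $w_1$ if $i$ is even. Writing $\langle a,b,c,d\rangle=ab-bc+cd-da$, we have the telescoping identity
\[
\sum_{i=1}^{2h}(-1)^{i+1}z_iz_{i+1}=\sum_{i=1}^{2h}(-1)^{i+1}\langle z_i,z_{i+1},w_{i+1},w_i\rangle-\sum_{i=1}^{h-1}\langle w_1,w_{2i},w_{2i+1},w_{2i+2}\rangle.
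\]
The edges that occur negatively in the signed $4$-cycles on the right are the negative edges of the trail and the edges that meet some $w_i$. Each of them occurs negatively exactly once.

After doing this for every trail, we have written $D$ as a sum of terms
\begin{equation}\label{eq:switch}
xy'+x'y-xy-x'y',
\end{equation}
each a $4$-cycle of $G$ with $x,x'$ in one part and $y,y'$ in another. The edges $xy$ and $x'y'$ of all the terms are pairwise distinct, and none is in $\partial\cN_0$ or inside $X$.

\medskip\noindent\emph{Step 3: grids.}
Consider a term \eqref{eq:switch} with $x,x'\in V_a$ and $y,y'\in V_b$. Choose $B\in\cB$ containing $a$ and $b$. We count cliques $\{q_j:j\in B\setminus\{a\}\}$ on new vertices $q_j\in V_j$ such that every $q_j$ is adjacent to $x$ and $x'$, and every $q_j$ with $j\ne b$ is adjacent to $y$ and $y'$. If $q_b$ is chosen last, each vertex has at most $s+1$ prescribed neighbours. So there are at least $(\eps n)^{s-1}$ such cliques. By Theorem \ref{thm:erdos}, there are sets $Q_j$ of size $s-1$, for $j\in B\setminus\{a\}$, all of whose transversals are such cliques.

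Take a Latin square of order $s-1$ on the symbols $B\setminus\{a\}$, with $b$ in the top left cell. Fill every other cell with its own vertex, taken from $Q_j$ if the cell has symbol $j$. Let $R_1,\dots,R_{s-1}$ be the vertex sets of the rows and $C_1,\dots,C_{s-1}$ those of the columns, where the top left cell counts as $y$ in $R_1$ and as $y'$ in $C_1$. Define
\[
\cN'=\{R_k\cup\{x\},\ C_k\cup\{x'\}:k\in[s-1]\},\qquad\cP'=\{R_k\cup\{x'\},\ C_k\cup\{x\}:k\in[s-1]\}.
\]
All these sets are cliques of type $B$ in $G$. The edges inside rows and columns cancel in $\partial\cP'-\partial\cN'$, as do the edges from $x$ and $x'$ to the sets $Q_j$. What remains is \eqref{eq:switch}. Also, $\cN'$ is a packing, and each of its edges other than $xy$ and $x'y'$ meets some $Q_j$.

Let $\cN$ consist of $\cN_0$ and all the families $\cN'$, and let $\cP$ consist of $\cP_0$ and all the families $\cP'$. Then \eqref{eq:absorb} holds. By the last sentence of Step 2, $\cN$ is a packing with no edge inside $X$.
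\end{proof}

\subsection{Approximate decompositions}

The next proof averages over samples of constant size, an idea used for tilings by Lang \cite{Lang}.

\begin{Lemma}\label{lem:approx}
Let $J$ be a balanced $r$-partite graph with parts of size $N\ge M$. Suppose that $\hat\delta(J)\ge(\delta+\eps/2)N$, that $\|\bp(J)-\bp(G)\|\le\eps/2$, and that $\bp(J)$ is within $\xi$ of $\Lambda_{\mathbb R}$. Then $J$ has a $\cB$-packing that leaves at most $\eta N$ edges uncovered at each vertex.
\end{Lemma}

\begin{proof}
Let $S$ consist of $m$ uniformly random vertices from each part. Call $S$ \emph{good} if $\hat\delta(J[S])\ge(\delta+\eps/4)m$ and $\|\bp(J[S])-\bp(J)\|\le\xi$. By concentration, $S$ is good with probability at least $1-\xi$, even when conditioned to contain a given vertex.

Let $S$ be good. Then $\be(J[S])$ is within $2\xi m^2$ of $\Lambda_{\mathbb R}$. The vector $\sum_{B\in\cB}\bb_B$ has positive coordinates. Subtracting a multiple of it and rounding, we find a vector of $\Lambda$ that is coordinatewise at most $\be(J[S])$ and differs from it by $O(\xi m^2)$. By K\"onig's theorem, each bipartite graph between two parts of $J[S]$ is a union of $m$ matchings, and their average size is at least $m/2$. So we can delete the surplus edges from $O(\xi m)$ matchings. This leaves a graph $H_S$ with profile in $\Lambda$, in which each vertex has lost $O(\xi m)$ edges. By $(*)$, $H_S$ has a fractional decomposition $w_S$ into $\cB$-cliques.

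Put $w_S=0$ when $S$ is not good, and define $w(K)=(N/m)^2\,\E\,w_S(K)$. An edge lies in $J[S]$ with probability $(m/N)^2$, so it has total $w$-weight at most $1$. Similarly $w(K)\le(m/N)^{s-2}$ for every clique $K$. For every vertex $v$,
\[
(s-1)\sum_{K\ni v}w(K)\ge\frac Nm\Big(\E\big(d_{J[S]}(v)\mid v\in S\big)-O(\xi m)\Big)=d_J(v)-O(\xi N).
\]
Select each $\cB$-clique $K$ independently with probability $\sqrt N\,w(K)\le1$. Let $\mathcal H$ be the hypergraph on $E(J)$ whose edges are the edge sets of the selected cliques. Two edges of $J$ span at least three vertices, so the expected number of selected cliques containing both is $O(m^{s-2}N^{-1/2})$. With high probability, $\mathcal H$ has maximum degree at most $\Delta=(1+\xi)\sqrt N$, its codegrees are at most $\Delta^{1/2}$, and the set $F_v$ of selected cliques containing $v$ satisfies
\[
(s-1)|F_v|\ge\sqrt N\big(d_J(v)-O(\xi N)\big)\qquad\text{for every }v.
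\]
Apply Theorem \ref{thm:EGJ} to the sets $F_v$. The resulting matching is a $\cB$-packing that leaves $O(\xi N)\le\eta N$ edges uncovered at each vertex.
\end{proof}

\subsection{Covering down}

\begin{Lemma}\label{lem:cover}
Let $J$ be a balanced $r$-partite graph with parts of size $N\ge M$. Let $U=U^1\cup\dots\cup U^r$, where $U^j$ consists of $N'=\lfloor\mu N\rfloor$ vertices of the $j$th part. Suppose that
\begin{enumerate}
\item[$(1)$] $\hat\delta(J)\ge(\delta+2\eps/3)N$ and $\|\bp(J)-\bp(G)\|\le\eps/3$;
\item[$(2)$] every vertex outside the $j$th part has at least $\frac s{s+1}N'$ neighbours in $U^j$, for each $j$;
\item[$(3)$] $\be(J-J[U])$ is within $\xi N^2/2$ of $\Lambda_{\mathbb R}$, and every vertex outside $U$ has degree divisible by $s-1$.
\end{enumerate}
Then $J$ has a $\cB$-packing that covers all edges of $J-J[U]$, and at most $\mu^2N'$ edges of $J[U]$ at each vertex.
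\end{Lemma}

\begin{proof}
Let $W=V(J)\setminus U$. We first reserve a random graph $R$. For $x\in W$ in the $i$th part and $j\ne i$, put each edge from $x$ to $U^j$ in $R$ independently with probability $\sigma\lambda_{ij}N'/d(x,U^j)$. This probability is at least $\sigma$ and is $O(\sigma)$. Write $R(x)$ for the neighbourhood of $x$ in $R$. By (2) and Chernoff's inequality, we can fix $R$ with the following properties, where $x,x'\in W$ are distinct and all vertices mentioned together with $U^j$ lie outside the $j$th part.
\begin{enumerate}
\item[(a)] $|R(x)\cap U^j|=\sigma\lambda_{ij}N'\pm N^{2/3}$ for $x$ in the $i$th part.
\item[(b)] Each $y\in U$ is nonadjacent in $J$ to at most $|R(x)\cap U^j|/s+N^{2/3}$ vertices of $R(x)\cap U^j$.
\item[(c)] Any at most $s-3$ vertices of $U$ have at least $\sigma^2N'/(s+1)$ common $J$-neighbours in $R(x)\cap R(x')\cap U^j$.
\item[(d)] $R$ has maximum degree $O(\sigma N)$, and $|R(x)\cap R(x')|=O(\sigma^2N')$.
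\end{enumerate}
For (b), note that $y$ misses at most $N'/(s+1)$ vertices of $U^j$, while $x$ has at least $sN'/(s+1)$ neighbours there. For (c), note that any $s-1$ vertices have at least $2N'/(s+1)$ common neighbours in $U^j$.

By (a), $\be(R)$ is within $O(N^{5/3})$ of $2\sigma N'(N-N')\sum_{B\in\cB}\bb_B\in\Lambda_{\mathbb R}$. Hence Lemma \ref{lem:approx} applies to $J-J[U]-R$. Take the packing that it provides.

Next we cover the at most $r\eta N^2$ uncovered edges inside $W$, one at a time. Given such an edge $xx'$, choose a type in $\cB$ containing the parts of $x$ and $x'$. Use (c) to extend $xx'$, vertex by vertex, to a clique of this type whose other vertices lie in $R(x)\cap R(x')$. In doing so, avoid edges that are already covered, and vertices of $U$ that already lie in at least $\sqrt\eta N$ of these cliques. This excludes $O(\sqrt\eta N)$ vertices at each choice, so the process succeeds. It uses $O(\eta N)$ edges at each vertex of $W$ and $O(\sqrt\eta N)$ edges at each vertex of $U$.

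For $x\in W$, let $N_x$ be the set of vertices joined to $x$ by an uncovered edge. Then $N_x\subseteq U$, and $s-1$ divides $|N_x|$ by (3). The set $N_x$ differs from $R(x)$ in $O(\eta N)$ vertices. By (d), each $y\in U$ lies in $O(\sigma N)$ of the sets $N_x$, and $|N_x\cap N_{x'}|=O(\sigma^2N')$ for $x\ne x'$.

Let $x$ lie in the $i$th part. The vector $(|N_x\cap U^j|)_{j\ne i}$ differs from $(\lambda_{ij}\lfloor\sigma N'\rfloor)_{j\ne i}$ by a vector of norm $O(\eta N)$ whose sum is divisible by $s-1$. By flexibility, there are integers $k_B=\sigma N'\pm O(\eta N)$, where $i\in B\in\cB$, with $\sum_{B\ni i,j}k_B=|N_x\cap U^j|$ for all $j\ne i$. Split each $N_x\cap U^j$ at random into sets of these sizes. For each $B$, the sets labelled $B$ induce a balanced $(s-1)$-partite subgraph of $J$ with parts of size $k_B$.

Put $\gamma=1/(4s(s-1))$. By (b) and Hoeffding's inequality, we can fix the splitting so that each of these subgraphs has partite minimum degree at least
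\[
\Big(1-\frac1s-\gamma\Big)k_B=\Big(1-\frac1{s-1}+3\gamma\Big)k_B.
\]
By Theorem \ref{thm:HS}, each has a $K_{s-1}$-factor, even after we delete up to $\gamma\sigma N'$ edges at every vertex. Call a union of such factors, one for each $B$, an \emph{$x$-factor}. Adding $x$ to each of its cliques gives a $\cB$-packing that covers exactly the remaining edges at $x$, along with some edges of $J[N_x]$.

It remains to choose edge-disjoint $x$-factors. We use a random greedy process, as in \cite{BKLO}, and treat the vertices of $W$ in turn. On reaching $x$, we stop if some $y\in N_x$ lies in more than $\gamma\sigma N'/2$ used edges of $J[N_x]$. Otherwise we can successively find $t=\lfloor\gamma\sigma N'/(2s)\rfloor$ edge-disjoint $x$-factors made of unused edges, and we use one of them, chosen uniformly at random.

Fix $x\in W$ and $y\in N_x$. The step for an earlier vertex $x'$ uses at most $s-2$ edges from $y$ to $N_x$, and none unless $y\in N_{x'}$. Given the past, the expected number is at most $|N_x\cap N_{x'}|/t=O(\sigma)$. These conditional expectations sum to $O(\sigma^2N)$, which is at most $\gamma\sigma N'/8$ because $\sigma\ll\mu$. By Azuma's inequality, the total number of such edges exceeds $\gamma\sigma N'/4$ with probability exponentially small in $N$. The earlier covering step contributed only $O(\sqrt\eta N)$ further edges at $y$. A union bound over $x$ and $y$ shows that, with positive probability, the process never stops early.

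All edges of $J-J[U]$ are now covered, and we have used $O(\sigma N)\le\mu^2N'$ edges of $J[U]$ at each vertex.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:convert} and \ref{thm:equal}}

\begin{proof}[\bf Proof of Theorem \ref{thm:convert}]
Let $n_0=n$ and $n_{i+1}=\lfloor\mu n_i\rfloor$, and let $\ell$ be the first index with $n_\ell\le M$. Order each part of $G$ at random. For $i\le\ell$, let $U_i$ consist of the first $n_i$ vertices of every part, and put $U_{\ell+1}=\emptyset$. We can fix the orders so that:
\begin{itemize}
\item for $i\le k\le\min\{i+1,\ell\}$, each $v\in U_i\setminus V_j$ has at least $(\delta+5\eps/6)n_k$ neighbours in $U_k\cap V_j$;
\item $\|\bp(G[U_i])-\bp(G)\|\le\xi/2$ for all $i\le\ell$.
\end{itemize}
Indeed, by concentration, the probability of failure is at most $\sum_iO(n_i)\exp(-\Omega(\xi^2\mu n_i))$, which is less than $1$ since $M$ is large.

For each $\cB$-divisible spanning subgraph $L$ of $G[U_\ell]$ in turn, apply Lemma \ref{lem:absorb}, with $X$ consisting of $U_1$ and the vertices of all earlier absorbers. We obtain edge-disjoint graphs $A_L$ of bounded total size, with no edge inside $U_1$. Let $G_0$ be $G$ with all their edges deleted.

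We construct $\cB$-divisible graphs $G_i\subseteq G[U_i]$ on $U_i$, for $i\le\ell$, such that $G_i[U_{i+1}]=G[U_{i+1}]$ and $G[U_i]-G_i$ has maximum degree at most $\mu^2n_i$. The graph $G_0$ has these properties. Given $G_i$ with $i<\ell$, put $J=G_i-G[U_{i+2}]$ and $U=U_{i+1}$.

Compared with $G[U_i]$, each vertex of $J$ has lost at most $2\mu^2n_i$ neighbours in each part. As $\mu\ll\eps$, conditions (1) and (2) of Lemma \ref{lem:cover} hold. The profile of $J-J[U]$ is $\be(G_i)-\be(G[U_{i+1}])$. Since $\be(G_i)$ and $\bp(G)$ lie in $\Lambda_{\mathbb R}$, and vertices outside $U$ have the same degrees in $J$ as in $G_i$, condition (3) holds too. Delete from $G_i$ the packing given by Lemma \ref{lem:cover}. The remaining edges form the required graph $G_{i+1}$.

Finally, $L=G_\ell$ is one of the graphs for which an absorber was reserved. Decompose $A_L\cup L$, and decompose every other absorber by itself. Together with the packings found above, this gives a $\cB$-decomposition of $G$.
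\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:equal}]
We first check that $\delta^*_{r,s}\ge s/(s+1)$, using a product construction as in \cite[Section 1]{Mont17}. For each $\delta<s/(s+1)$, Yuster \cite{Yuster} gives arbitrarily large graphs $H$ with minimum degree at least $\delta|V(H)|$ and no fractional $K_s$-decomposition. Let $H\times K_r$ have vertex set $V(H)\times[r]$, with $(u,i)$ adjacent to $(v,j)$ when $uv\in E(H)$ and $i\ne j$. This graph is $s$-admissible, and its partite minimum degree is the minimum degree of $H$. A fractional $K_s$-decomposition of it would project to one of $H$, after division by $r(r-1)$. The bound follows.

Now let $\delta>\delta^*_{r,s}$ and $\eps>0$, and let $\cB$ be the family of all types. A balanced graph with parts of size $m$, partite minimum degree at least $\delta m$ and profile in $\Lambda_{\mathbb R}$ is $s$-admissible. So $(*)$ holds for a suitable $m_0$. By Lemma \ref{lem:profile}(3), every $K_s$-divisible, $s$-admissible graph is $\cB$-divisible. Theorem \ref{thm:convert} now gives $\delta_{r,s}\le\delta+\eps$, and hence $\delta_{r,s}\le\delta^*_{r,s}$.

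Conversely, let $G$ be $s$-admissible with $\hat\delta(G)>\delta_{r,s}n$. Replace each vertex by $k$ copies, where $k$ is a large multiple of $s(s-1)$. The new graph is $K_s$-divisible and $s$-admissible, so it has a $K_s$-decomposition. Projecting to $G$ and dividing by $k^2$ gives a fractional $K_s$-decomposition of $G$. Thus $\delta^*_{r,s}\le\delta_{r,s}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:char}}\label{sec:main}

At the threshold, some $\tau_{ab}(G)$ may be zero or very small. We remove all cliques of the corresponding types at the start and never use those types again.

\begin{proof}[\bf Proof of Theorem \ref{thm:char}]
Necessity follows from Lemma \ref{lem:profile}(1). Suppose that $G$ is $K_s$-divisible and that all $\tau_{ab}(G)$ are nonnegative. They are integers by \eqref{eq:tau}. Choose $1/n\ll\eps\ll\beta\ll1/s$. Call the type $[r]\setminus\{a,b\}$ \emph{rare} if $\tau_{ab}(G)\le\beta n^2$, and let $\cB$ be the family of types that are not rare.

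Let $S$ be as in Lemma \ref{lem:s+2}(1). Every type that omits an element of $S$ belongs to $\cB$. Given distinct $i,j,j'$, choose $a\in S\setminus\{i,j,j'\}$. The types omitting $\{a,j\}$ and $\{a,j'\}$ both contain $i$, and their indicator vectors differ only at $j$ and $j'$. Such differences generate all integer vectors on $[r]\setminus\{i\}$ with sum zero. Hence $\cB$ is flexible.

For each rare type $[r]\setminus\{a,b\}$, we remove exactly $\tau_{ab}(G)$ edge-disjoint cliques of that type. There are at most $r^2\beta n^2$ cliques to remove. Choose them greedily, avoiding vertices that already lie in at least $\sqrt\beta n$ of them. At most $sr^2\sqrt\beta n$ vertices are avoided, and each vertex loses at most $2s\sqrt\beta n$ edges. So any $s-1$ vertices always have at least $n/2$ available common neighbours in each other part, and the process succeeds.

Let $G'$ be the remaining graph, and put $\delta=1-6/(5s^2)\ge s/(s+1)$. Then $\hat\delta(G')\ge(\delta+\eps)n$. Removing a clique lowers the number $\tau_{ab}$ belonging to its type by one and leaves the others unchanged. Thus $\tau_{ab}(G')=0$ for rare types, and $\tau_{ab}(G')>\beta n^2$ for types in $\cB$. By Lemma \ref{lem:profile}(2), $G'$ is $\cB$-divisible.

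We verify $(*)$ for $G'$. Let $H$ be a graph as in that condition. Since $\be(H)\in\Lambda_{\mathbb R}$, we have $\tau_{ab}(H)=0$ for rare types. Since $\|\bp(H)-\bp(G')\|\le\eps\ll\beta$, we have $\tau_{ab}(H)>0$ for the other types. By Lemma \ref{lem:s+2}(3), $H$ has a fractional $K_s$-decomposition, and by Lemma \ref{lem:profile}(1) it uses only $\cB$-cliques. Theorem \ref{thm:convert} therefore decomposes $G'$, which completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Suppose first that $r\ge400s$. Since $s$ is large, the minimum degree of $G$ is at least
\[
(1-c_s)(r-1)n\ge\Big(1-\frac1{200s}\Big)rn.
\]
By \cite{GKLMO} and \cite{Mont19}, every sufficiently large $K_s$-divisible graph with this relative minimum degree has a $K_s$-decomposition.

We may therefore assume that $r<400s$, so that $n$ is large in terms of $r$ and $s$. If $r=s+2$, then all $\tau_{ab}(G)$ are nonnegative by Lemma \ref{lem:box}. As $c_s\le11/(10s^2)$, Theorem \ref{thm:char} applies.

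If $r\ne s+2$, then $\delta^*_{r,s}<1-c_s$ by Lemma \ref{lem:other}. For $r>s$, the result follows from Theorem \ref{thm:equal}. For $r=s$, it follows from the theorem of \cite{BKLOT} that, for each $\eps>0$, every large $s$-admissible balanced $s$-partite graph with partite minimum degree at least $(\delta^*_{s,s}+\eps)n$ has a $K_s$-decomposition.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

A \emph{partial group divisible design} with block size $s$ and $r$ groups of size $n$ is a family of edge-disjoint copies of $K_s$ in the complete $r$-partite graph with parts of size $n$. Completing such designs was one motivation for \cite{FLY}. Let $s\ge s_0$, $r\ge s$ and $rn\ge N_0$, and assume the necessary conditions $(s-1)\mid(r-1)n$ and $s(s-1)\mid r(r-1)n^2$. Suppose that each point shares blocks with at most $n/(s-1)^2$ points of any one group. Then the uncovered pairs form a $K_s$-divisible, $s$-admissible graph satisfying \eqref{eq:main}. By Theorem \ref{thm:main}, the partial design can be completed.

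We conjecture that Theorems \ref{thm:main} and \ref{thm:frac} hold for every $s\ge3$. By Proposition \ref{prop:sharp}, this would be best possible for each $s$. The case $s=3$ would require other ideas. Through the product $H\times K_r$, its fractional form for any one value of $r$ implies the fractional Nash-Williams theorem of \cite{DP}. For $r=3$, its exact form implies, for large orders, the conjecture of Daykin and H\"aggkvist \cite{DH} that $\frac14$-dense partial Latin squares can be completed.

For large $s$, Lemma \ref{lem:other} shows that $\delta_{r,s}$ is strictly smaller than $1-1/(s-1)^2$ when $r\ne s+2$. It would be interesting to determine these values. By Theorem \ref{thm:equal}, this is now a purely fractional problem for every $r>s$.

\end{document}
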